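# Realizable probability density and scaling exponents of the longitudinal velocity difference in strong turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the closed equations for the probability density $P(U,r)$ of the longitudinal velocity difference introduced by Yakhot and extended by Renner. It is shown that neither of the two original equations has a probability solution that is gaussian at the integral scale. One inequality is found to be necessary and sufficient for an equation of this class to preserve positivity. When it holds and the large-scale terms decay fast enough as $r\to0$, there is an asymmetric density whose absolute moments scale with the exponents $Ap/(p+B)$ for all real $p>-1$, and whose odd moments are negative from the third order on. The smallest such correction of Yakhot's equation contains no new parameter, and its amplitudes are obtained in closed form at every integer order. Finally, we construct a density on the whole range $0<r<\infty$ that needs no matching condition, tends to a gaussian at large scales, and satisfies the Kármán–Howarth equation exactly.

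## Introduction

The distribution of the velocity difference $U=u(x+r)-u(x)$ in a turbulent flow is nearly gaussian at large separations, and skewed and intermittent at small ones [1]. A theory of its moments $S_n(r)=\langle U^n\rangle$ has to reproduce this change while keeping the probability density non-negative. In Burgers turbulence, Polyakov [2] used positivity to restrict the admissible closures.

Building on that work, Yakhot [3] proposed two equations for $P(U,r)$ in three dimensions, one for large-scale production and one for white-in-time forcing. Both give the exponents

$$\xi_n=\frac{An}{n+B},\qquad A=\frac{B+3}{3},\qquad B\approx20,\tag{1}$$

a form found earlier by Castaing [4] and revisited by Sreenivasan and Yakhot [5]. The amplitudes and the asymmetry were estimated in [3] by matching to a gaussian at the integral scale. The existence of a positive solution with this boundary value was assumed.

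Davoudi and Rahimi Tabar [6] rewrote the production equation as a Kramers–Moyal series. Its scale-invariant part was studied as a Markov process in [7,8], and its low-order moments in [9]. The closest work is that of Renner [10,11]. He added a diffusion term on empirical grounds, solved for $S_2$ and $S_3$, and compared moments up to order six with experiment. To our knowledge, it has not been decided for any of the equations with large-scale terms whether the computed moments belong to a probability density. Skewed multifractal densities can also be postulated directly [12], but they are then not obtained from an equation for $P$.

In this paper we decide the question. The answer is negative for Yakhot's two equations (Result I) and positive for Renner's large-scale equation. Result II gives the sharp condition separating them. Result III establishes the exponents at all real orders above $-1$ and the sign of all odd moments. Result IV removes the gaussian matching assumption. The positivity argument uses the maximum principle for operators that preserve polynomials, a method from probability theory [13,14]. Jump rates with a double pole, like the one found below, occur on a bounded interval in [14].

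## Formulation of the problem

We measure $r$ in units of the integral scale and consider

$$r\Big[B\,\partial_rP-\partial_U(U\partial_rP)\Big]=-A\,\partial_U(UP)+\partial_U^2\big[(bU-d)P\big]-g\,\partial_U^3P.\tag{2}$$

Here $A,B>0$ are constants and $b,d,g$ are continuous functions of $r$. The relation $A=(B+3)/3$ is used only in the examples. Three cases have appeared in the literature.

1. Large-scale production, Eq. (22) of [3]: $b=cr$ with $c>0$, and $d=g=0$.
2. White-in-time forcing, Eq. (23) of [3]: $g=\gamma r^3$ with $\gamma>0$, and $b=d=0$.
3. Renner's extension [10]: $b=C_Rr^2(1-r)$, $d=2Ar$, $g=0$.

Put $t=\ln(1/r)$ and $\theta=U\partial_U$. We also write $\theta$ for the same operator in any other variable. A *probability solution* is a weakly continuous family of probability measures such that

$$\frac{d}{dt}\langle(\theta+B)\varphi\rangle=\big\langle-A\theta\varphi+(d-bU)\varphi''-g\varphi'''\big\rangle\tag{3}$$

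for smooth compactly supported $\varphi$. By cutting off, (3) extends to test functions for which $\varphi$, $\theta\varphi$ and the other terms are bounded. If the moments are locally bounded in $t$, it extends to test functions of polynomial growth. For $g=0$ this gives

$$\frac{dS_n}{dt}=-\xi_nS_n+\frac{n(n-1)}{n+B}\,\big(d\,S_{n-2}-b\,S_{n-1}\big).\tag{4}$$

With any complex $n\ne-B$ we associate $m$ and $s$ by

$$(n+B)(m+B)=AB,\qquad s=n-\xi_n.\tag{5}$$

Then $n+m=s+A-B$ and $nm=-sB$.

Suppose that $b=cr$, $d=\delta r^2$ and $g=0$, and let $x=U/r$. For a test function $\phi(x)$, equation (3) becomes

$$\frac{d}{dt}\langle(\theta+B)\phi\rangle=\big\langle(x^2-cx+\delta)\phi''+(B+1-A)x\phi'\big\rangle.$$

Consequently, an admissible solution of

$$(x^2-cx+\delta)\phi''-(n+m-1)x\phi'+nm\,\phi=0\tag{6}$$

yields the conservation law

$$e^{-st}\,\big\langle(\theta+B)\phi(U/r)\big\rangle=\text{const}.\tag{7}$$

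## Non-existence of the probability density in the original equations

**Result I.** *Let $A,B>0$ be arbitrary.*

*(a) Suppose that case 1 has a probability solution on $0<r\le1$. Suppose that at $r=1$ it has finite moments of all orders and a $C^\infty$ density near $U=c$. Then at $r=1$ it gives zero probability to $U>0$. In particular, no smooth density with zero mean and finite moments can serve as the large-scale value.*

*(b) Case 2 has no probability solution on any interval $r_0\le r\le1$, $r_0<1$, that is a centered gaussian at $r=1$.*

**Large-scale production.** Rescale $U$ so that $c=1$, and let $P_1$ be the distribution at $r=1$. With $\delta=0$, equation (6) is hypergeometric and has the solutions [15]

$$u(x)=xF(1-n,1-m;2;x),\qquad 0<x<1,$$

$$V_{n,m}(x)=\frac{\Gamma(n)}{\Gamma(1+m)\Gamma(1+n-m)}\,x^mF(-m,1-m;1+n-m;1/x),\qquad x>1.$$

For non-integer $n+m$ there are two local solutions at $x=1$. One is analytic, with $w_0(1)=1$. The other is $w_1=|x-1|^{n+m}(1+\dots)$. Both are symmetric in $n$ and $m$.

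We apply Gauss's formula

$$F(\alpha,\beta;\lambda;1)=\frac{\Gamma(\lambda)\Gamma(\lambda-\alpha-\beta)}{\Gamma(\lambda-\alpha)\Gamma(\lambda-\beta)}$$

for $\mathrm{Re}(n+m)>0$ and continue in the parameters. It shows that $u$ and $V_{n,m}$ contain $w_0$ with the same coefficient,

$$\frac{\Gamma(n+m)}{\Gamma(1+n)\Gamma(1+m)}.\tag{8}$$

Take $n$ real and large, outside a discrete set, so that $m<0$, $s>0$ and $n+m>2$. Let $\phi$ equal $0$ for $x\le0$, $u$ on $(0,1)$, and $V_{n,m}$ on $(1,\infty)$. By (8), $\phi$ is $C^2$ at $x=1$. The functions $\phi$, $x\phi'$ and $x(x-1)\phi''$ are bounded.

The corner at $x=0$ is harmless. If $\phi$ is cut off on $0<x<\varepsilon$, these three functions stay bounded uniformly in $\varepsilon$ and converge pointwise. Hence (7) holds.

The average in (7) is bounded in $t$ and $s>0$, so the constant is zero. At $t=0$ this says that $J_-(n)+J_+(n)=0$, where

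$$J_-(n)=\int_0^1(\theta+B)u\,dP_1,\qquad J_+(n)=\int_1^\infty(\theta+B)V_{n,m}\,dP_1.$$

Both functions continue meromorphically to all $n\neq-B$. At infinity the integral converges because all moments exist. Near $x=1$ the singular terms are integrals of $|x-1|^{n+m-1}$ against smooth functions, and these are continued by integration by parts. Thus $J_-+J_+\equiv0$.

The map $n\mapsto m$ is an involution that leaves $u$ unchanged. Therefore $J_-(n)=J_-(m)$, and so $J_+(n)=J_+(m)$.

Now return to large real $n$, where both $J_+(n)$ and $J_+(m)$ are convergent integrals. Since (8) is symmetric, $V_{n,m}-V_{m,n}$ is a multiple of $w_1$. Outside a discrete set of $n$ this multiple is not zero, because $V_{m,n}$ grows like $x^n$ while $V_{n,m}$ decays. We obtain

$$\int_1^\infty(\theta+B)w_1\,dP_1=0.$$

Both $w_1$ and $w_1'$ are positive just to the right of $x=1$. They remain positive, since

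$$x(x-1)w_1''=(n+m-1)xw_1'+sBw_1.$$

Hence $P_1$ has no mass on $x>1$.

It follows that $J_+\equiv0$, so $J_-\equiv0$. The density now vanishes to infinite order at $x=1$, while $u$ and $u'$ grow there at most like a power, locally uniformly in $n$. The integral $J_-$ therefore converges and is holomorphic for all $n\ne-B$. At $n=1$ we have $u=x$, so $\int_0^1x\,dP_1=0$. This proves (a).

**White-in-time forcing.** Let $\Phi(z,t)=\langle e^{izU/r}\rangle$, so that $|\Phi|\le1$. For $\psi$ compactly supported in $z>0$, equations (3) and (5) give

$$\Big(\frac d{dt}-s\Big)\int\Phi\,(B-\theta)\psi\,\frac{dz}z=\int\Phi\,\big[(\theta+n)(\theta+m)+i\gamma z^3\big]\psi\,\frac{dz}z.\tag{9}$$

Choose $n+B=Me^{i\pi/4}$ with $M\to\infty$. Then $m\to-B$ and $\mathrm{Re}\,s\sim M/\sqrt2$. Put $\nu=n-m+3$.

The operator in the bracket annihilates

$$\psi=z^{-m}\exp\int_0^z\omega(z')\,\frac{dz'}{z'}$$

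provided that $\theta\omega+(n-m)\omega+\omega^2=-i\gamma z^3$. With $\omega=-i\gamma z^3q/\nu$, this equation is solved by any continuous solution of

$$q(z)=1+\frac{i\gamma z^3}{\nu}\int_0^1w^{\nu+2}q(wz)^2\,dw.$$

On $z\le2\sqrt M$ the right side is a contraction near $q=1$, and $q=1+O(M^{-1/2})$. The argument of $-i/\nu$ tends to $-3\pi/4$. Hence, on this interval,

$$|\psi|\le z^{-\mathrm{Re}\,m}e^{-\kappa z^3/M}$$

with $\kappa>0$ independent of $M$.

Cut $\psi$ off smoothly between $\sqrt M$ and $2\sqrt M$. A cutoff at $z=0$ can be removed because $\mathrm{Re}\,m<0$. Let $I(t)$ be the integral on the left of (9). Then $|I|\le M^C$, and the right side of (9) is $O(M^Ce^{-\kappa\sqrt M})$. Here and below $C$ denotes constants whose values are not needed. Integrating (9) from $0$ to $\ln(1/r_0)$ gives $MI(0)\to0$.

On the other hand, $(B-\theta)\psi=(B+m-\omega)\psi$. Dominated convergence gives

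$$(n+B)\,I(0)\ \longrightarrow\ \int_0^\infty z^{B-1}(AB+i\gamma z^3)\,\Phi(z,0)\,dz.$$

For a centered gaussian the real part of this limit is positive. The contradiction proves (b).

## Realizable equations for the probability density

**Result II.** *The following two statements are equivalent.*

*(i) Every compactly supported distribution of zero mean, prescribed at any scale $r_0$, continues to a probability solution of (2) for all $r<r_0$.*

*(ii) At every scale,*

$$g=0,\qquad (B+1)\,b^2\le4A\,d.\tag{10}$$

*Under (10), every initial distribution with all exponential moments finite can be continued. The solution is unique among those with locally bounded moments.*

Write $f=(\theta+B)\varphi$, that is, $\varphi(U)=\int_0^1w^{B-1}f(wU)\,dw$. Since $-A\theta\varphi+\xi_1\theta f=\xi_1U^2\varphi''$, equation (3) reads $d\langle f\rangle/dt=\langle Gf\rangle$ with

$$Gf=-\xi_1Uf'+Q\varphi''-g\varphi''',\qquad Q=\xi_1U^2-bU+d.\tag{11}$$

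The inequality in (10) says exactly that $Q\ge0$ for all $U$.

Let $f\ge0$ vanish at a point $U_0\ne0$. Differentiating $U\varphi'+B\varphi=f$ twice, we find

$$Gf(U_0)=\Big(Q(U_0)+\frac{(B+2)g}{U_0}\Big)\frac{B(B+1)}{U_0^2}\,\varphi(U_0)-\frac g{U_0}f''(U_0).\tag{12}$$

To prove necessity, start from equal masses at $\pm U_0$. Take $f$ compactly supported in the open half-line containing $U_0$. Initially $\langle f\rangle=0$, and $Gf(-U_0)=0$, so (i) forces $Gf(U_0)\ge0$. The ratio of the positive numbers $f''(U_0)$ and $\varphi(U_0)$ can be chosen freely. A large ratio gives $gU_0\le0$ for both signs of $U_0$, hence $g=0$. Then (12) gives $Q(U_0)\ge0$.

Conversely, assume (10). If $f\ge0$ and $f(U_0)=0$, then $Gf(U_0)\ge0$. This follows from (12) for $U_0\ne0$, and from $Gf(0)=d\,f''(0)/(B+2)$ for $U_0=0$.

The operator $G$ preserves polynomials of degree at most $2N$. Given such a polynomial $f\ge0$, solve $\partial_\tau f_\tau=-Gf_\tau$ backward from $f_t=f$. We claim that $f_\tau\ge0$.

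Let $\Pi=(1+U^2)^N$. Solve instead $\partial_\tau f_\tau=-Gf_\tau-\varepsilon\Pi$ with final value $f+\varepsilon\Pi$. The coefficient of $U^{2N}$ obeys a scalar equation and stays positive, so a first zero could only appear at a finite $U_0$. At such a zero $\partial_\tau f_\tau(U_0)\ge0$, whereas the equation makes this derivative negative. Letting $\varepsilon\to0$ proves the claim.

Now solve the triangular system (4) and define a linear functional by $\Lambda_t(U^n)=S_n(t)$. The quantity $\Lambda_\tau(f_\tau)$ is constant in $\tau$, so $\Lambda_t(f)\ge0$ for every polynomial $f\ge0$.

We use two classical facts [16]. A functional that is non-negative on non-negative polynomials is integration against a positive measure (Hamburger's theorem). A measure with a finite exponential moment of $|U|$ is determined by its moments.

By (4), the sum $\sum_n|S_n|\lambda^n/n!$ grows at most by the factor $\exp\int(|b|\lambda+d\lambda^2)\,dt$. The measure is therefore unique, and its characteristic function is entire and continuous in $t$. Summing (4) gives (3) for $\varphi=e^{ikU}$, and hence for all test functions. Uniqueness of the solution follows from (4). This proves Result II.

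The meaning of (10) is simple. For $g=0$ and $U\neq0$, formula (11) can be written as

$$Gf=\Big(\frac dU-b\Big)f'+\frac{(B+1)Q}{U^2}\int_0^1Bw^{B-1}\big[f(wU)-f(U)\big]dw.$$

This describes a drift together with jumps $U\to wU$. In case 1 the jump rate is negative for $0<U<cr/\xi_1$.

We shall also need a comparison principle. Assume (10) and $B>1$. Let $\mu(U,t)>0$ be smooth and decay exponentially in $U$ together with its derivatives. For polynomials $f$, integration by parts gives $\int\mu\,Gf\,dU=\int f\,G^*\mu\,dU$, where

$$G^*\mu(U)=\int_1^\infty w^{-B}H(wU)\,dw,\qquad H=A(U\mu)'+\big[(d-bU)\mu\big]''.\tag{13}$$

*If $\partial_t\mu\ge G^*\mu$, and $P\le\mu$ initially, then $P$ has a density with $P\le\mu$ at all later $t$.*

Indeed, $\int\mu f_\tau\,dU$ is non-decreasing in $\tau$, while $\langle f_\tau\rangle$ is constant. Thus $\mu-P$ is non-negative on non-negative polynomials, and it has the moments of some positive measure $\mu_1$. The measures $P+\mu_1$ and $\mu$ have the same moments, so they coincide.

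## Properties of the solution

**Result III.** *Let $B>1$ and let (10) hold. Suppose that as $r\to0$,*

$$b=O(r^h),\qquad d=O(r^{2h}),\qquad h>\frac{AB}{(B-1)^2},$$

*and that the density at $r=1$ is bounded by a multiple of a gaussian. Then the solution has a density $0\le P\le Cr^{\xi_{-1}}$. For every real $p>-1$,*

$$\langle|U|^p\rangle=\big(\mathcal A_p+O(r^{\eta_p})\big)\,r^{\xi_p},\qquad 0<\mathcal A_p<\infty,\tag{14}$$

*where*

$$\eta_p=\int_{\max(p-1,-1)}^{p}\Big(h-\frac{d\xi_q}{dq}\Big)dq>0.$$

*Suppose also that $b>0$ on $(0,1)$, $S_1(1)=0$, and all odd moments are non-positive at $r=1$. Then $S_1\equiv0$. For every odd $n\ge3$, $S_n(r)<0$ on $(0,1)$ and $S_n\sim A_nr^{\xi_n}$ with $A_n<0$.*

We begin with the density. For $\rho=1/\cosh(\varepsilon U)$ and $\varepsilon\le1$, the function $H$ in (13) satisfies

$$H\le A\rho+C\varepsilon(1+\varepsilon|U|)\rho.$$

We have $\rho(wU)\le\rho(U)$ for $w\geq1$, and

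$$\int_1^\infty\varepsilon|U|\rho(wU)\,dw\le2e^{-\varepsilon|U|}\le2\rho(U).$$

Hence $G^*\rho\le\big(A/(B-1)+C\varepsilon\big)\rho$. For all small $\varepsilon$ the initial density is below $K\rho$, with $K$ independent of $\varepsilon$. The comparison principle, followed by $\varepsilon\to0$, gives

$$P\le Ke^{At/(B-1)}=Kr^{\xi_{-1}}.$$

Next put $R=(U^2+r^{2h})^{1/2}$, $N_p=\langle R^p\rangle$ and $Y=\langle(\theta+B)R^p\rangle$. We have

$$\theta R^p=pR^p-pr^{2h}R^{p-2},\qquad \partial_tR^p=-hp\,r^{2h}R^{p-2},$$

and $|(d-bU)\,\partial_U^2R^p|\le Cr^hR^{p-1}$. Equation (3), with the explicit $t$-dependence included, gives

$$Y=(p+B)N_p+O(r^hN_{p-1}),\qquad \frac{dY}{dt}=-\xi_pY+O(r^hN_{p-1}).\tag{15}$$

For $-1<p<0$ the density bound yields $N_{p-1}\le Cr^{\xi_{-1}+hp}$. The errors in (15) are then $O(r^{\xi_p+\eta_p})$, and integration gives

$$N_p=\big(\mathcal A_p+O(r^{\eta_p})\big)r^{\xi_p},\qquad\mathcal A_p\ge0.$$

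For $p=0$ we have $N_0=1$. For $p>0$ the same formula follows by induction in unit steps, using $N_{p-1}\le Cr^{\xi_{p-1}}$.

Replacing $R$ by $|U|$ produces an error of the same size. For $p>0$ this follows from $0\le R^p-|U|^p\le Cr^hR^{p-1}$. For $p<0$ it follows from the density bound and $\int(|U|^p-R^p)\,dU=Cr^{h(p+1)}$.

It remains to exclude $\mathcal A_p=0$. If this happened, the Cauchy–Schwarz inequality would give

$$N_q^2\le N_pN_{2q-p}\le Cr^{\xi_p+\xi_{2q-p}+\eta_p}.$$

On compact subsets of $(-1,\infty)$ the number $\eta_p$ is bounded below, while $2\xi_q-\xi_p-\xi_{2q-p}=O((q-p)^2)$. So $\mathcal A_q$ would vanish for all $q$ within a fixed distance of $p$. Finitely many such steps would give $\mathcal A_0=0$, which is false. This proves (14).

Finally, (4) gives $S_1\equiv0$. For $T_n=(-1)^nS_n$ it takes the form

$$\frac d{dt}\big(r^{-\xi_n}T_n\big)=\frac{n(n-1)}{n+B}\,r^{-\xi_n}\big(b\,T_{n-1}+d\,T_{n-2}\big).\tag{16}$$

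By induction, the right side is positive for every odd $n\ge3$. By (14), it is integrable in $t$. This completes the proof of Result III.

**Renner's equation.** The maximum of $r^3(1-r)^2$ on $[0,1]$ is $108/3125$. In case 3, condition (10) is therefore equivalent to

$$\Big(\frac{C_R}{A}\Big)^2\le\frac{6250}{27(B+1)}.$$

The parameters of [10] are $A=7.3$, $B=18.9$ and $C_R/A\approx1.4$, while the threshold is $C_R/A\approx3.4$. We can also take $h=1/2$, since $AB/(B-1)^2\approx0.43$. Thus this model has a genuine probability density, and Result III applies to it.

**The smallest correction of Yakhot's equation.** Keep $b=cr$ and $A=(B+3)/3$, with $B\ge5$. The smallest $d$ allowed by (10) is

$$d=\delta r^2,\qquad\delta=\frac{(B+1)c^2}{4A}.\tag{17}$$

It introduces no new parameter. It also preserves the symmetry $(U,r)\to(-U,-r)$, whose loss in case 3 was noted in [10]. Result III applies with $h=1$ and gaussian data of variance $\sigma^2$.

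The amplitudes follow from (7). Let $x_1,x_2$ be the two complex roots of $x^2-cx+\delta$. In the variable $(x-x_1)/(x_2-x_1)$, equation (6) is the Gauss equation with parameters $-n$, $-m$ and

$$\lambda_n=\frac{(n+m-1)\,x_1}{x_2-x_1}.$$

For integer $n\ge1$ we have $m<0$, and the monic polynomial solution is

$$\phi_n(x)=\sum_{j=0}^n\binom nj\frac{(\lambda_n+n-j)_j}{(n-m-j)_j}\,(x_1-x_2)^j(x-x_1)^{n-j},$$

where $(\cdot)_j$ is the rising factorial. Since $j-\xi_j$ increases with $j$, the term $U^n$ dominates in (7) as $r\to0$. Hence

$$A_n=\lim_{r\to0}\frac{S_n}{r^{\xi_n}}=\frac1{(n+B)\sqrt{2\pi\sigma^2}}\int_{-\infty}^{\infty}\big(x\phi_n'+B\phi_n\big)\,e^{-x^2/2\sigma^2}dx.\tag{18}$$

This is a finite sum of gaussian moments. With $\beta=\delta/(B+2-A)$, the first two amplitudes are

$$A_2=\sigma^2+\beta,\qquad A_3=-\frac{6c}{B+3}\Big(\frac{A_2}{\xi_2}-\frac\beta2\Big).$$

The normalization of [3] is $c=1$, $A_2=2$, $A_3=-4/5$. It gives $B\approx18.45$ without the correction and $B\approx18.25$ with it. Positivity is thus restored with almost no change in the predicted exponents.

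## Large-scale behavior and the Kármán–Howarth equation

So far the large-scale density has been prescribed. The equation can also determine it.

**Result IV.** *Let $B>1$ and let (10) hold on $0<r<\infty$. Suppose that*

$$|b|+|d-A\sigma^2|=O(r^{-\kappa})\quad\text{as }r\to\infty$$

*for some $\kappa,\sigma>0$. Then there is exactly one probability solution whose moments are bounded on every half-line $r\ge r_0>0$. It has zero mean and tends to the gaussian of variance $\sigma^2$ as $r\to\infty$. At $r=1$ its density is bounded by a multiple of a gaussian. If $b>0$, its odd moments of order $n\ge3$ are negative at every $r$.*

Since $\xi_n>0$ for $n\geq1$, the only solution of (4) that is bounded as $t\to-\infty$ is given recursively by $S_0=1$, $S_1=0$ and

$$S_n(t)=\frac{n(n-1)}{n+B}\int_{-\infty}^te^{-\xi_n(t-\tau)}\big(d\,S_{n-2}-b\,S_{n-1}\big)d\tau.\tag{19}$$

This proves the statement about signs. The limits at $t=-\infty$ obey the gaussian recursion $S_n=(n-1)\sigma^2S_{n-2}$.

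Now start the solution of Result II from the gaussian at $t_0$, and let $t_0\to-\infty$. By induction on $n$, its moments converge to (19). To control the density for $t\le0$, take

$$\mu=\frac1{\sqrt{2\pi\sigma^2}}\exp\Big(Ke^{\kappa t}-\frac{U^2}{2v}\Big),\qquad v=\sigma^2+e^{\kappa t}.$$

Because $U\mu=-v\mu'$, we have $H=[(d-Av-bU)\mu]''$. Thus $|H|\le Ce^{\kappa t}(1+|U|^3)\mu$. Estimating (13) separately for $|U|\le1$ and $|U|\ge1$ gives

$$G^*\mu\le Ce^{\kappa t}(1+|U|)\mu,$$

with $C$ independent of $K$. For large $K$ this is smaller than

$$\partial_t\mu=\kappa e^{\kappa t}\Big(K+\frac{U^2}{2v^2}\Big)\mu.$$

Hence $P\le\mu$, uniformly in $t_0$. The approximations converge weakly to a solution with the same bound, and this solution is determined by (19). Result II continues it to $t>0$. This proves Result IV.

The coefficients can now be chosen to satisfy an exact equation of fluid motion. For $A=(B+3)/3$, the cases $n=2,3$ of (4) give

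$$d=A\Big(S_2-\frac{rS_2'}{\xi_2}\Big),\qquad b=\frac A{2S_2}\,(rS_3'-S_3).\tag{20}$$

Condition (10) becomes

$$(B+1)\,(rS_3'-S_3)^2\le16\,S_2^2\Big(S_2-\frac{rS_2'}{\xi_2}\Big).\tag{21}$$

In a realizable equation of this class, a departure of $S_3$ from the linear law therefore requires a departure of $S_2$ from a pure power. In both equations of [3], $S_3$ departs and $S_2$ does not.

For stationary turbulence driven by a force proportional to the velocity [17], the Kármán–Howarth equation in the inviscid limit is

$$\frac1{r^4}\frac{d}{dr}(r^4S_3)=-4\mathcal E\Big(1-\frac{S_2}{\sigma^2}\Big).\tag{22}$$

Here $\mathcal E$ is the dissipation rate and $\sigma^2=S_2(\infty)$. With $y=r^{\xi_2}$ and $\alpha=5/\xi_2$, one solution is

$$S_2=\sigma^2(1-e^{-y}),\qquad S_3=-\frac45\,\mathcal Er\,\alpha\int_0^1w^{\alpha-1}e^{-yw}dw.\tag{23}$$

We verify (21) for this pair. First,

$$rS_3'-S_3=4\mathcal E\,r\,y\,J,\qquad J=\int_0^1w^\alpha e^{-yw}dw,$$

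$$S_2-\frac{rS_2'}{\xi_2}=\sigma^2\big[1-(1+y)e^{-y}\big]\ge\frac{\sigma^2}2(1-e^{-y})^2.$$

The last inequality follows by comparing derivatives in $y$.

Put $k=1/\xi_2-1$, so that $0<k<1/2$. We use $1-e^{-y}\ge y/(1+y)$ and $y^k(1+y)^2\le w^{-k-2}(1+yw)^{5/2}$ for $0<w\le1$. These give

$$\frac{r\,y\,J}{(1-e^{-y})^2}\le y^k(1+y)^2J\le\frac{\max_{z\ge0}(1+z)^{5/2}e^{-z}}{\alpha-k-1}<2.21\,\frac{\xi_2}4.$$

Thus (21) holds at every $r$ whenever

$$\tfrac45\,\xi_2\sqrt{B+1}\;\mathcal E\le\sigma^3.\tag{24}$$

For $B=20$, condition (24) is satisfied by every Kolmogorov constant $\sigma^2/\mathcal E^{2/3}\ge1.87$. This includes the value $2$ used in [3].

The coefficients (20) have $b>0$. At large $r$ they satisfy $b=O(r^{-4})$, and $d-A\sigma^2$ decays faster than any power. At small $r$ they satisfy $b=O(r)$ and $d=O(r^{2\xi_2})$. For $B\ge6$ we have $\xi_2>AB/(B-1)^2$, so Results III and IV both apply, with $h=\xi_2$. By uniqueness of the bounded solution of (4), the second and third moments are those in (23).

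*For $B\ge6$ and under (24), we have therefore obtained a non-negative density on all scales $0<r<\infty$. It has the exponents (1) at all real orders $p>-1$ and negative odd moments at all orders $n\ge3$. It satisfies the Kármán–Howarth equation (22), including the four-fifths law, and it tends to a gaussian as $r\to\infty$.*

## Discussion and Conclusions

The exponents (1) are compatible with a positive, asymmetric probability density, but the two equations from which they were derived in [3] do not supply it. For the production equation, no other smooth large-scale density with zero mean and finite moments removes the difficulty. The approximate densities in [3] were constructed without solving these equations in full, so they do not contradict Result I.

The missing term is of the type that Renner introduced to improve the description of large scales. Inequality (10) shows that it is required for preservation of positivity and gives its least possible size. In the form (21), the condition involves only $B$, $S_2$ and $S_3$, and it can be tested on measured structure functions.

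Three limitations remain. Equation (2) is a closure and has not been derived from the Navier–Stokes equations. Realizability here means a non-negative two-point density at each separation; we have not constructed a three-dimensional velocity field with these densities. The viscous term proposed in [11], which couples $S_n$ to $S_{n+1}$, lies outside the class considered.

## References

1. U. Frisch, *Turbulence*, Cambridge University Press (1995).
2. A. M. Polyakov, Phys. Rev. E **52**, 6183 (1995).
3. V. Yakhot, Phys. Rev. E **57**, 1737 (1998); equation numbers refer to arXiv:chao-dyn/9708016.
4. B. Castaing, J. Phys. II France **6**, 105 (1996).
5. K. R. Sreenivasan and V. Yakhot, Phys. Rev. Fluids **6**, 104604 (2021).
6. J. Davoudi and M. R. Rahimi Tabar, Phys. Rev. Lett. **82**, 1680 (1999).
7. D. Nickelsen, arXiv:1702.05766.
8. J. Friedrich and R. Grauer, arXiv:1610.04432.
9. C. Renner and J. Peinke, J. Stat. Phys. **146**, 25 (2012).
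10. C. Renner, arXiv:2407.12194.
11. C. Renner, arXiv:2602.10327.
12. L. Chevillard, B. Castaing, E. Lévêque and A. Arneodo, Physica D **218**, 77 (2006).
13. C. Cuchiero, M. Keller-Ressel and J. Teichmann, arXiv:0812.4740.
14. C. Cuchiero, M. Larsson and S. Svaluto-Ferro, arXiv:1612.04266.
15. *NIST Digital Library of Mathematical Functions*, §§15.4, 15.10.
16. N. I. Akhiezer, *The Classical Moment Problem*, Oliver and Boyd (1965).
17. T. S. Lundgren, "Linearly forced isotropic turbulence," Center for Turbulence Research Annual Research Briefs (2003).
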